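# Finite-momentum pairing at arbitrarily small mass imbalance in a trapped one-dimensional Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider equal numbers of light and heavy fermions with contact attraction in a one-dimensional harmonic trap. Exact diagonalization for a few particles has indicated that pairs with non-zero total momentum dominate the two-particle density matrix once the mass ratio $\mu$ exceeds about three. We prove that this threshold can be lowered to one. For every $1<\mu\le 81/80$, sufficiently many particles $N$ and sufficiently weak attraction, the largest eigenvalue exceeds its non-interacting value. Almost all the weight of its orbital lies at total momenta of order $\sqrt{N(\mu-1)}$. The threshold is sharp, since equal masses give a dominant orbital peaked at zero momentum for every attraction. We also show that the pair momentum grows at most like $\sqrt\mu$ for large $\mu$. No basis cut-off or mean-field approximation is used.

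## I. Introduction

In the theory of Bardeen, Cooper and Schrieffer, fermions taken from two identical Fermi surfaces form pairs at rest [1]. Fulde and Ferrell, and Larkin and Ovchinnikov (FFLO), realized that mismatched surfaces favor moving pairs [2]. One-dimensional atomic gases are a particularly favorable setting for this mechanism [3]. There the mismatch is usually produced by unequal populations, with or without unequal masses [4].

Whether unequal masses alone suffice is a more delicate question. Building on Ref. [5], Łydżba and Sowiński [6] examined the dominant orbital of the two-particle density matrix of a harmonically trapped mixture. For eight particles at coupling $g=-5$, with ten orbitals per component, they found conventional pairs for $\mu\lesssim2.5$ and FFLO-like pairs for $\mu\gtrsim3.5$. They fitted the pair momentum by a linear function of $\mu$. To our knowledge, these numerical results, reviewed in Ref. [7], remain the best available for this model.

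It is also known that a trap can polarize a gas locally. FFLO-type oscillations appear at the edge of a weakly spin-imbalanced cloud in mean-field theory [8], and unequal masses produce superfluid shells [9]. Spin-dependent potentials can induce moving pairs at fixed populations [10].

Here we show that local polarization lowers the threshold of Ref. [6] to its smallest possible value. We reduce the search for the dominant orbital of a large, weakly interacting system to a variational problem in one variable. Explicit bounds then show that moving pairs near the edge of the heavy cloud prevail over resting pairs anywhere in the trap.

## II. The system

There are $n=N/2$ light ($\uparrow$) fermions at positions $x_i$ and $n$ heavy ($\downarrow$) fermions at positions $y_j$. In oscillator units of the light component, the Hamiltonian of Ref. [6] is

$$
H=\sum_i\frac{p_i^2+x_i^2}{2}+\sum_j\Big(\frac{k_j^2}{2\mu}+\frac{\mu y_j^2}{2}\Big)+g\sum_{i,j}\delta(x_i-y_j).\tag{1}
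$$

Its ground state is unique, since it is nodeless in the region where each component is ordered [11]. We write $h_\sigma$ for the single-particle Hamiltonians and $\phi_{j\sigma}$ for their eigenfunctions.

The two-particle density matrix is

$$
\langle ij|\rho_2|kl\rangle=n^{-2}\langle a^\dagger_{k\uparrow}a^\dagger_{l\downarrow}a_{j\downarrow}a_{i\uparrow}\rangle .
$$

Its largest eigenvalue $\lambda_{\max}$ equals $n^{-2}$ at $g=0$. A *dominant orbital* is a normalized eigenvector belonging to $\lambda_{\max}$. If $\Pi(p,k)$ is its momentum wave function, the total momentum has the distribution

$$
\gamma(Q)=\int dp\,|\Pi(p,Q-p)|^2 .
$$

Orbitals can be chosen real, and then $\gamma$ is even.

**Theorem 1.** *Let $1<\mu\le81/80$ and $\tau>0$. For every sufficiently large even $N$ there is $g_0>0$ such that, for $-g_0<g<0$,*

$$
n^2\lambda_{\max}>1+\frac{g^2}{40N(\mu-1)},
$$

*and in every dominant orbital, with probability above $1-\tau$,*

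$$
\tfrac1{101}\sqrt{N(\mu-1)}<|Q|<9\sqrt{N(\mu-1)}.\tag{2}
$$

**Theorem 2.** *Let $N$ and $g<0$ be arbitrary.*

*(a) For $\mu=1$ there is a dominant orbital whose $\gamma$ has a non-negative Fourier transform. In particular, $\gamma$ is maximal at $Q=0$.*

*(b) As $\mu\to\infty$, $n^2\lambda_{\max}\to1$, and any maximum point $Q_{\max}$ of $\gamma$ obeys $\limsup|Q_{\max}|/\sqrt\mu\le\sqrt{N-2}$.*

Theorem 1 is proved in Secs. III–V and Theorem 2 in Sec. VI.

## III. Weak attraction

Fix $N$, and let $P=P_\uparrow\otimes P_\downarrow$ project on pairs of orbitals filled at $g=0$. The contact interaction is form-bounded with relative bound zero, so the ground state is analytic in $g$. Its first-order correction consists of single excitations and of double excitations with amplitudes $gT$, where

$$
T_{i'j',ij}=-\frac{\langle i'j'|\delta(x-y)|ij\rangle}{i'+j'-i-j},\qquad i,j<n\le i',j' .
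$$

We remove the single excitations by one-body unitaries $1+O(g)$. This leaves the spectrum of $\rho_2$ unchanged.

For filled orbitals write $a_k^\dagger a_i=\delta_{ik}-a_ia_k^\dagger$. Since $a_k^\dagger$ annihilates the unperturbed state, only the first-order correction is needed, and

$$
n^2P\rho_2P=P+g^2\big(T^\dagger T-\mathrm{Tr}_\downarrow T^\dagger T-\mathrm{Tr}_\uparrow T^\dagger T\big)+O(g^3).
$$

Each partial trace acts on the remaining particle. The other blocks are $n^2(1-P)\rho_2P=gT+O(g^2)$ and $(1-P)\rho_2(1-P)=O(g^2)$. Eliminating the off-diagonal block adds a second $g^2T^\dagger T$.

Put $\mathcal T=-2\pi\sqrt N\,T$, $D_\uparrow=\mathrm{Tr}_\downarrow\mathcal T^\dagger\mathcal T$ and $D_\downarrow=\mathrm{Tr}_\uparrow\mathcal T^\dagger\mathcal T$. Then

$$
n^2\lambda_{\max}=1+\frac{g^2m_N}{4\pi^2N}+O(g^3),\tag{3}
$$

where $m_N$ is the largest eigenvalue of

$$
\mathcal M=2\mathcal T^\dagger\mathcal T-D_\uparrow-D_\downarrow
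$$

on the range of $P$. As $g\to0$, dominant orbitals approach the top eigenspace of $\mathcal M$.

## IV. Increasing the number of particles

In Secs. IV and V we measure positions and momenta in units of $\sqrt N$, so that the effective Planck constant is $\hbar=1/N$. The local Fermi momenta at position $X$ are

$$
a=\sqrt{1-X^2},\qquad b=\sqrt{\mu(1-\mu X^2)}.
$$

With $\Delta=1-1/\mu$, they satisfy

$$
a^2=\Delta+b^2/\mu^2,\qquad a^2-b^2=\Delta\big[1-(1+\mu^{-1})b^2\big].\tag{4}
$$

For total momentum $Q$, put $k=Q-p$ and $k'=Q-p'$, and define

$$
I=\{p:|p|<a,\ |k|<b\},\qquad J=\{p':|p'|>a,\ |k'|>b\},
$$

$$
E=\frac{p'^2-p^2}{2}+\frac{k'^2-k^2}{2\mu}.
$$

Let $K:L^2(I)\to L^2(J)$ have kernel $1/E$. Let

$$
d_\uparrow(p)=\int_{-b}^b dk\int_J\frac{dp'}{E^2},\qquad d_\downarrow(k)=\int_{-a}^a dp\int_J\frac{dp'}{E^2},
$$

with $Q=p+k$ under the integrals. The local counterpart of $m_N$ is

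$$
m(X,Q)=\sup_{\|u\|=1}\Big\{2\|Ku\|^2-\int_I\big[d_\uparrow(p)+d_\downarrow(Q-p)\big]|u|^2dp\Big\}.\tag{5}
$$

We set $m=0$ where there are no filled pairs, and $m_*=\sup m$. Equation (12) below shows that $\|K\|$ is bounded uniformly in $X$ and $Q$.

**Proposition.** *Fix any $\mu>1$ with $m_*>0$. Then $m_N\to m_*$. Every limiting phase-space distribution of $(X,Q)$ in top eigenvectors of $\mathcal M$ is a probability measure concentrated on $\{m=m_*\}$.*

In the proof, constants $C$ may depend on $\mu$ but not on $N$.

### A. Uniform bounds

Let $\xi_\sigma=\hbar h_\sigma-\frac12$, with eigenvalues $\xi_j=\hbar(j-n+\frac12)$. Put $\Xi=|\xi_\uparrow|+|\xi_\downarrow|$ and $(R\psi)(x)=\sqrt{2\pi\hbar}\,\psi(x,x)$. If $\bar P$ projects on pairs of empty orbitals, then

$$
\mathcal T=\int_0^\infty dt\,\bar P e^{-t\Xi}R^\dagger Re^{-t\Xi}P.\tag{6}
$$

The square of the $j$-th normalized Hermite function at $z$ is at most $C(1+|2j+1-z^2|)^{-1/2}$ [12]. With $\mu_\uparrow=1$ and $\mu_\downarrow=\mu$, this gives

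$$
|\phi_{j\sigma}(x)|^2\le C\big(\hbar+|1+2\xi_j-\mu_\sigma x^2|\big)^{-1/2}.
$$

The operator $Rf(\xi_\sigma)R^\dagger$ is multiplication by $2\pi\hbar\sum_jf(\xi_j)|\phi_{j\sigma}(x)|^2$. Hence, for any interval $\mathcal I$,

$$
\|R\,\mathbf 1(\xi_\sigma\in\mathcal I)\|^2\le C\sqrt{|\mathcal I|+\hbar},\qquad\|Re^{-t\Xi}\|^2\le C(1+t^{-1/2}).\tag{7}
$$

We also have $\|Re^{-t\Xi}\|^2\le C/t$, because the two clouds have different radii. To see this, use the light density for $x^2\le1-\Delta/2$ and the heavy density elsewhere. Levels with $|\xi_j|\le\Delta/8$ then have bounded wave functions and contribute at most $C\hbar\sum_je^{-2t|\xi_j|}\le C/t$. The other levels contribute at most $Ce^{-t\Delta/8}(1+t^{-1/2})$.

Consider the map $S:\psi\mapsto(Re^{-t\Xi}\psi)_{t>0}$. The kernel of $SS^\dagger$ has norm at most $C/(t+t')$. Hilbert's inequality and $\mathcal T=\bar PS^\dagger SP$ therefore give $\|\mathcal T\|\le C$.

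### B. Smoothing the Fermi surfaces

Choose smooth functions $0\le\chi_\eta\le1$ that are supported in $(\eta/2,2/\eta)$, equal one on $[\eta,1/\eta]$, and increase as $\eta$ decreases. Define $\mathcal T_\eta$ by inserting $\chi_\eta(|\xi|)$ on all four indices of $\mathcal T$. Define $D^\eta_\sigma\le D_\sigma$ by inserting it once on each of the three summed indices of $D_\sigma$.

For fixed $\zeta>0$, as $N\to\infty$ and then $\eta\to0$,

$$
\|(\mathcal T-\mathcal T_\eta)\mathbf 1(\Xi\ge\zeta)\|\to0,\qquad\|(D_\sigma-D_\sigma^\eta)^{1/2}\mathbf 1(|\xi_\sigma|\ge\zeta)\|\to0.\tag{8}
$$

For the first limit, the integrand in (6) is bounded by $C(1+t^{-1/4})e^{-\zeta t}$. At fixed $t$, the contribution of energies outside $[\eta,1/\eta]$ tends to zero by (7). Dominated convergence applies.

For the second limit, put $F_\sigma^\pm=\mathbf 1(\pm\xi_\sigma>0)e^{-t|\xi_\sigma|}$ and write

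$$
\begin{aligned}
D_\uparrow&=\iint dt\,dt'\,P_\uparrow e^{t\xi_\uparrow}Y_{t+t'}e^{t'\xi_\uparrow}P_\uparrow,\\
Y_t(x,x')&=(2\pi\hbar)^2F^+_\uparrow(x,x')F^+_\downarrow(x,x')F^-_\downarrow(x',x).
\end{aligned}\tag{9}
$$

The difference $D_\uparrow-D_\uparrow^\eta$ is at most a sum of three such terms. In each, one factor is restricted to energies outside $[\eta,1/\eta]$.

Pointwise multiplication by a positive semidefinite kernel increases an operator norm at most by the supremum of that kernel's diagonal. Apply this to two factors, chosen to include $F^-_\downarrow$ and the restricted one. Then (7) and dominated convergence apply again. The same argument treats $D_\downarrow$.

### C. The local limit

We use three standard facts about the Weyl quantization $\mathrm{Op}$ [13]:

- $f(\xi_\sigma)$ is the quantization of the corresponding classical function, up to $O(\hbar)$ in Schwartz space, for smooth compactly supported $f$.
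- Symbols multiply up to $O(\hbar)$.
- $\mathrm{Op}(f)\ge-C\hbar$ if $f\ge0$ (Gårding's inequality).

Take coordinates $X=y$ and $\ell=(x-y)/\hbar$. Then $Q=-i\hbar\partial_X$ and $p=-i\partial_\ell$, and $R^\dagger R=2\pi\delta(\ell)$ has kernel $1$ in $p$. Let $\mathcal W$ be the isometric coherent-state transform in $X$.

Let $A$ be a product of quantized Schwartz functions of either particle. Let $A(X,Q)$ be multiplication by the product of their symbols, evaluated at $(X,p)$ or $(X,Q-p)$. For any compact operator $B$ on $L^2(dp)$,

$$
\|(\mathcal WA-A(X,Q)\mathcal W)B\|+\|B(\mathcal WA-A(X,Q)\mathcal W)\|\to0.\tag{10}
$$

Indeed, $A$ is an absolutely convergent superposition of operators $e^{i(\alpha X+\beta Q)}\otimes e^{i(\alpha'\hbar\ell+\beta'p)}$. The transform $\mathcal W$ turns the first factor into multiplication, with an error vanishing in norm. The second factor and its adjoint converge strongly.

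The operator $(p+i)^{-1}R^\dagger R\,(p-i)^{-1}$ has rank one, and the factors $p\pm i$ can be absorbed into the smooth cut-offs. So (6) and (10) give

$$
\|\mathcal W\mathcal T_\eta-K_\eta\mathcal W\|\to0,
$$

where $K_\eta$ is $K$ with the same cut-offs.

The product of kernels in (9) corresponds to a convolution of symbols in momentum. Cutting off $e^{t\xi}$ smoothly outside $[-\frac12,0]$, with support in $\xi<\eta/4$, we obtain

$$
D_\sigma^\eta=P_\sigma\mathrm{Op}(d^\eta_\sigma)P_\sigma+o(1).
$$

Here $d_\sigma^\eta\ge0$ is smooth and compactly supported. On the closed Fermi sea it equals $d_\sigma$ with the cut-offs inserted, and it increases to $d_\sigma$ as $\eta\to0$.

### D. Proof of the Proposition

*Lower bound.* Smooth $u$ with compact support in $I$ suffice in (5). Take the product of such a $u$ with a coherent state at $(X,Q)$, and apply $\chi_\zeta(-\xi_\uparrow)\chi_\zeta(-\xi_\downarrow)$ with small $\zeta$. By (10) this changes the state by $o(1)$. By (8) and Sec. IV C, the expectation of $\mathcal M$ tends to the expression in (5). Thus $\liminf m_N\ge m_*>0$.

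*Upper bound.* Let $\psi_N$ be normalized top eigenvectors. Their energies are bounded, so along a subsequence $\|\mathcal W\psi_N\|^2dX\,dQ$ converges to a probability measure $\nu$. By weak-* compactness we may also assume that

$$
\int\langle\mathcal W\psi_N,B\,\mathcal W\psi_N\rangle\,dX\,dQ\to\int\mathrm{Tr}(B\varrho)\,d\nu
$$

for all bounded continuous compact-operator-valued $B(X,Q)$. Here $\varrho(X,Q)\ge0$ and $\mathrm{Tr}\varrho\le1$. This is an operator-valued semiclassical measure in the sense of Gérard [14].

For $f\ge0$ and a finite-rank projection $B$, we have $(1-B)\mathrm{Op}(f)(1-B)\ge-C\hbar$. Expanding, using (10), and letting $B\to1$ gives

$$
\liminf\langle\psi_N,\mathrm{Op}(f)\psi_N\rangle\ge\int\mathrm{Tr}(f\varrho)\,d\nu.\tag{11}
$$

Choosing $f$ supported outside either Fermi sea shows that $\varrho$ lives on $L^2(I)$.

Next we exclude concentration at the heavy Fermi surface. For large $N$ we have $m_N>0$, and so $\langle D_\downarrow\rangle\le2\|\mathcal T\|^2\le C$. On the other hand, $d_\downarrow=\infty$ on that entire surface. A small momentum transfer $q$ is allowed for a range of $p$ of length $q$ and costs $E\le Cq$, which produces $\int dq/q$.

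By compactness, for every $L$ there are $\eta$ and $\zeta$ such that $d^\eta_\downarrow\ge L$ wherever $|\xi_\downarrow|\le2\zeta$. Gårding's inequality yields

$$
\limsup\|\mathbf 1(|\xi_\downarrow|<\zeta)\psi_N\|^2\le C/L .
$$

Together with (8), this allows us to replace $\mathcal T\psi_N$ by $\mathcal T_\eta\psi_N$. Hence $\|\mathcal T\psi_N\|^2\to\int\mathrm{Tr}(K\varrho K^\dagger)\,d\nu$.

Finally, apply (11) to $d_\sigma^\eta$ and use monotone convergence:

$$
\limsup m_N\le\int\mathrm{Tr}\big[(2K^\dagger K-d_\uparrow-d_\downarrow)\varrho\big]d\nu\le\int m\,\mathrm{Tr}\varrho\,d\nu\le m_* .
$$

The lower bound forces equality throughout, so $m=m_*$ holds $\nu$-almost everywhere. ∎

## V. The total momentum of a pair

From now on $1<\mu\le81/80$, so $\Delta\le1/81$ and $\mu^2<1.0252$. We show that $m_*>1/\Delta$, and that pairs with small or large $Q$ cannot reach this value.

### A. Comparison with equal masses

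A superscript $0$ means that $\mu$ is replaced by one in $E$, with $a$ and $b$ unchanged. With $s=(p-k)/2$ and $s'=(p'-k')/2$,

$$
E^0=s'^2-s^2=(p'-p)(p'-k),\qquad E^0/\mu\le E\le E^0 .
$$

Thus $K^0\le K\le\mu K^0$ as kernels, and $d^0_\sigma\le d_\sigma\le\mu^2d^0_\sigma$.

Put $\kappa=(a+b)/2$, which is at least $\sqrt\Delta/2$ by (4). If $I$ is non-empty, then $|Q|<2\kappa$. The momenta $p'$ and $k'$ then have opposite signs, so $|s|<\kappa<|s'|$.

Substitute $|s|=\kappa w$ and $|s'|=\kappa/v$. This bounds $\|K^0\|$ by $2/\kappa$ times the norm of the kernel $(1-w^2v^2)^{-1}$ on $(0,1)$. That kernel maps $(1-w^2)^{-1/2}$ to $\frac\pi2(1-v^2)^{-1/2}$, so Schur's test gives

$$
\|K\|\le\mu\pi/\kappa,\qquad\kappa^2m\le2\mu^2\pi^2<81/4.\tag{12}
$$

For $b<a$, splitting by the sign of $q=p'-p$ gives $d_\downarrow^0(k)=\mathcal D_{ab}(k)+\mathcal D_{ab}(-k)$, where

$$
\begin{aligned}
\mathcal D_{ab}(k)&=\int_{b+k}^\infty\frac{dq}{q^2}\int_{\max(a,q-a)}^{q+a}\frac{dp'}{(p'-k)^2}\\
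&=\frac{\ln\frac{a+b}{b+k}}{(a-k)^2}+\frac{\ln\frac{2a}{a-k}}{(a+k)^2}-\frac1{a^2-k^2}.
\end{aligned}\tag{13}
$$

The evaluation holds whenever $k<a$ and $0<b+k\le2a$.

Let $\varphi(z)=\sum_{j\ge0}z^j/(j+2)$. Then (13) can be rewritten as

$$
\mathcal D_{ab}(k)=\frac{\varphi\big(\frac{a-k}{a+b}\big)}{(a+b)^2}+\frac{\varphi\big(\frac{a+k}{2a}\big)}{4a^2}+\frac{a-b}{2a(a+b)(a-k)},
$$

which is convex for $|k|<b<a$. Writing $a,b=\kappa(1\pm e)$, we also have $2\ln(\kappa/b)\ge2e+e^2=a^2/\kappa^2-1$. Therefore

$$
d_\downarrow\ge2\mathcal D_{ab}(0)=\frac{4\ln2-2+2\ln(\kappa/b)}{a^2}>\frac{0.77}{\kappa^2}.\tag{14}
$$

### B. A Fulde–Ferrell trial pair

Choose the position where $a=3b$, and take the Fulde–Ferrell momentum $Q=a-b$. In units with $b=1$, write $p=1+2w$, $k=1-2w$ and $\bar w=1-w$, with $0<w<1$. Our trial function is

$$
u=w^{3/2}(1-w^2)^{-1/4}.
$$

*The gain.* With $v=2/|s'|$, the two parts of $J$ correspond to $v<1$ and $v<\frac12$. Euler's beta integral gives

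$$
U(v)=\int_0^1\frac{u\,dw}{1-w^2v^2}=\frac{\pi}{\sqrt2}\,\frac{(1-v^2)^{-1/4}-1}{v^2}\ge\frac{\pi}{4\sqrt2}.
$$

It follows that

$$
\begin{aligned}
\frac{8\|K^0u\|^2}{\|u\|^2}&=3\Big(\int_0^1+\int_0^{1/2}\Big)v^2U^2dv\\
&\ge\frac{3\pi^2}{2}\Big[\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}-1\Big]+\frac{\pi^2}{256}>2.97.
\end{aligned}\tag{15}
$$

*The loss.* The part of $d_\uparrow^0$ with $p'>3$ is $\mathcal D_{1,3}(-p)$. The part with $p'<-3$ is $f_5/4$, given below. Hence (13) yields

$$
4(d_\uparrow^0+d_\downarrow^0)=\frac{\ln12-2\ln\bar w}{(1+w)^2}+f_1+\dots+f_5,
$$

where

$$
\begin{aligned}
f_1&=-\frac{\ln(2-w)}{(1+w)^2}\le-\frac{\bar w}4,\\
f_2&=\frac{1}{(2-w)^2}\ln\frac6{w(1+w)}\le\ln3-\frac{\ln w}4-\frac{\bar w}2,\\
f_3&=-\frac2{2+w\bar w}\le-1+\frac{w\bar w}2,\\
f_4&=\frac1{w(1+w)}-\frac{\ln(1+w)}{w^2}\le\frac12-\ln2-\frac{\bar w}8,\\
f_5&=\int_3^\infty\frac{8\,dz}{(z+1+2w)^2(z^2-1)}\le0.04+0.03\,\bar w .
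\end{aligned}
$$

The bound on $f_3$ is immediate. The others follow as below.

- For $f_1$, use $\ln(1+\bar w)\ge\bar w(1-\bar w/2)^2$.
- For $f_2$, multiply by $(1+\bar w)^2$ and use $\ln\frac2{1+w}\le\bar w\ln2$ and $-w\ln w\le\bar w-\bar w^2/2$. What remains is $\ln2+\frac54+\frac78\bar w+\frac38\bar w^2\le(2+\bar w)\ln3$. This holds at both endpoints, and so everywhere by convexity.
- The function $f_4=-\int_0^1t(1+tw)^{-2}dt$ is concave, with slope $2\ln2-\frac54>\frac18$ at $w=1$.
- The function $f_5$ is convex, with $f_5(0)=\ln2-\frac58<0.07$ and $f_5(1)=\ln2-\frac34\ln3+\frac16<0.04$.

The averages with the normalized weight $\frac32u^2$ are

$$
\langle w\rangle=\tfrac{9\pi}{32},\quad\langle w^2\rangle=\tfrac45,\quad\langle-\ln w\rangle=\tfrac56-\ln2,\quad\langle(1+w)^{-2}\rangle=5-\tfrac{3\pi}2,
$$

$$
\Big\langle\frac{-\ln\bar w}{(1+w)^2}\Big\rangle=1+\frac{11\pi}4-\frac{3\pi}2\ln2-6G=0.8772\ldots,
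$$

where $G$ is Catalan's constant. For the last average, put $w=\cos\theta$ and use

$$
\frac{w^3}{(1+w)^2}=w-2+\frac3{1+w}-\frac1{(1+w)^2}.
$$

The integrals over $0<\theta<\pi/2$ of $-\ln\bar w$ against $w$, $1$, $(1+w)^{-1}$ and $(1+w)^{-2}$ are $1+\frac\pi2$, $\frac\pi2\ln2+2G$, $\frac\pi2$ and $\frac13+\frac\pi6$, respectively. Collecting terms,

$$
4\langle d_\uparrow^0+d_\downarrow^0\rangle<2.470-0.076<2.40.\tag{16}
$$

We now restore $b$. Since $8b^2=a^2-b^2\le\Delta$ by (4), the bounds (15) and (16) give

$$
m_*\ge\frac{2.97-2.40\mu^2}{4b^2}>\frac1{8b^2}\ge\frac1\Delta.\tag{17}
$$

### C. Excluding slow and fast pairs

Consider any point with $m(X,Q)\ge1/\Delta$, and put $Z=\kappa^2/\Delta\le\kappa^2m$. By (12), $Z<81/4$. Hence

$$
|Q|<2\kappa<9\sqrt\Delta,\qquad\kappa^2<\tfrac14 .
$$

If $b\ge a$, then (4) gives $b^2>\frac12$ and $\kappa\ge b/\mu$, which is impossible. Thus $b<\kappa<a$, and (4) gives $a^2-b^2\ge\Delta(1-2\kappa^2)$.

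Suppose that $|Q|\le\sqrt\Delta/100$. Then $\varepsilon=(a-b-|Q|)/(2\kappa)$ obeys

$$
4\varepsilon Z\ge1-\frac{2Z}{81}-\frac{\sqrt Z}{50}>0.\tag{18}
$$

We have $|s|<\kappa(1-\varepsilon)$ on $I$ and $|s'|>\kappa(1+\varepsilon)$ on $J$. Integrating $(s'^2-s^2)^{-2}$ over these ranges bounds the Hilbert–Schmidt norm, so

$$
\kappa^2\|K^0\|^2\le\mathcal H(\varepsilon)=\frac{1+\varepsilon^2}{(1-\varepsilon^2)^2}\ln\frac1\varepsilon-\frac1{1-\varepsilon^2}.
$$

The function $\mathcal H$ is decreasing. Dropping $d_\uparrow$ and using (14), we obtain

$$
Z\le2.051\,\mathcal H(\varepsilon)-0.77.\tag{19}
$$

Apply (18) and (19) alternately:

| Known bound | From (18) | Bound on $\mathcal H$ | From (19) |
|---|---|---|---|
| $Z<20.25$ | $\varepsilon>1/200$ | $4.30$ | $Z<8.1$ |
| $Z<8.1$ | $\varepsilon>1/44$ | $2.79$ | $Z<5$ |
| $Z<5$ | $\varepsilon>1/25$ | $2.24$ | $Z<4$ |

With $Z<4$, inequality (18) gives $4\varepsilon Z>0.86$.

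On the other hand, put $r=(1-\varepsilon)/(1+\varepsilon)$. Then

$$
4\varepsilon\mathcal H=-\sum_{j\ge0}\frac{4r^{2j+1}}{(2j-1)(2j+3)},
$$

and every term after the first is negative. So (19) implies

$$
4\varepsilon Z\le2.051\Big(\frac{4r}3-\frac{4r^3}5-\frac{4r^5}{21}-\frac{4r^7}{45}\Big)-3.08\,\frac{1-r}{1+r}.
$$

The right-hand side is concave on $[0,1]$. At $r=0.82$ its value is below $0.843$, and its slope lies between $0$ and $0.014$. It is therefore below $0.85$ everywhere, a contradiction.

We conclude that $m=m_*$ requires

$$
\sqrt\Delta/100<|Q|<9\sqrt\Delta .
$$

Theorem 1 now follows from the Proposition, (3) and (17), on restoring the momentum unit $\sqrt N$ and using $4\pi^2<40$. ∎

The same inequalities locate the pairs. They satisfy $0<\mu^{-1}-X^2<21\Delta$, so for small imbalance they occupy a thin layer at the edge of the heavy cloud. There $\sqrt\Delta/18<a-b<\sqrt\Delta$. The pair momentum is thus of the order of the local Fermi mismatch.

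## VI. Varying the mass ratio at any attraction

### A. Equal masses

We use Lieb's spin-reflection positivity [15], which Tian applied to on-site pairs in the Hubbard model [16].

Regard the ground state as an operator $W$ on the space of $n$ spinless fermions. By uniqueness and exchange symmetry it can be taken Hermitian. Let $H_1$ and $\hat n(x)$ be the Hamiltonian and density of one component. The energy is

$$
2\,\mathrm{Tr}(WH_1W)+g\int dx\,\mathrm{Tr}\big[W\hat n(x)W\hat n(x)\big].
$$

Replacing $W$ by $|W|$ preserves the first term. It cannot decrease the trace in the second, as one sees in the eigenbasis of $W$, first for smeared densities and then in the limit. Since $g<0$, uniqueness allows us to take $W\ge0$.

Regard a pair orbital as a matrix $\Lambda$. Up to complex conjugation of $\Lambda$, its occupation is

$$
n^{-2}\Big\|\sum_{ij}\Lambda_{ij}a_iWa_j^\dagger\Big\|_{\rm HS}^2 .
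$$

This is invariant under $\Lambda\to\Lambda^\dagger$, so some dominant orbital is Hermitian.

Let that orbital have eigenvalues $c_i$, and work in its eigenbasis. The squared norm equals $\sum_{ij}c_ic_j\mathrm{Tr}(W_iW_j)$, where $W_i=a_iWa_i^\dagger\ge0$. Every trace is non-negative, so $|\Lambda|$ is also dominant.

For this orbital, the Fourier transform of $\gamma$ at $z$ is $\mathrm{Tr}(|\Lambda|e^{ipz}|\Lambda|e^{-ipz})\ge0$. This proves Theorem 2(a). ∎

Such a $\gamma$ cannot concentrate in a window of the form (2), at any scale $Q_0$. Its integral against the triangle $(1-|Q|/Q_0)_+$ is at least its integral against any translate of that triangle. Summing the 1819 translates that cover $|Q|\le909Q_0$ shows that at least $1/1819$ of the weight lies outside $Q_0<|Q|<909Q_0$.

### B. Very large mass ratios

Put $y=z/\sqrt\mu$, which makes the non-interacting Hamiltonian $H_0$ independent of $\mu$. In each light coordinate,

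$$
\big||\psi(z/\sqrt\mu)|^2-|\psi(0)|^2\big|\le2\mu^{-1/4}|z|^{1/2}\|\psi\|_\infty\|\psi'\|,\qquad\|\psi\|_\infty^2\le\|\psi\|\|\psi'\| .
$$

Integrating over the other coordinates shows that the interaction differs from $ng\sum_i\delta(x_i)$ by at most $C\mu^{-1/4}H_0$ as a form. Here $C$ depends only on $N$ and $g$.

The ground state therefore converges, with bounded energy, to a product of two Slater determinants. Hence $n^2\rho_2$ tends to a projection and $n^2\lambda_{\max}\to1$. This decorrelation was observed numerically in Ref. [17].

Along any subsequence, dominant orbitals have a limit whose heavy part lies in the first $n$ oscillator states. In the rescaled heavy momentum,

$$
\sqrt\mu\,\gamma(\sqrt\mu\,q)=\int dp\,|\Pi(p,q-p/\sqrt\mu)|^2 .
$$

This converges uniformly in $q$. The reason is that $\int dp\,\sup_k|f|^2\le\|f\|\|\partial_kf\|$, while $\|\partial_k\Pi\|^2\le\langle z^2\rangle/\lambda_{\max}$ stays bounded.

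The limit is $e^{-q^2}$ times a non-zero polynomial of degree at most $N-2$. By the Mhaskar–Saff theorem [18], the modulus of $e^{-q^2}$ times a polynomial of degree $d$ attains its maximum only in $|q|\le\sqrt d$. This proves Theorem 2(b). ∎

## VII. Concluding remarks

With equal populations and a common trap frequency, an arbitrarily small mass difference can make the dominant pair orbital carry non-zero momentum. The threshold falls from about three, found numerically for eight particles, to the optimal value one. The proven interval contains the mass ratios of $^{171}$Yb–$^{173}$Yb and $^{161}$Dy–$^{163}$Dy. The pair momentum scales as $\sqrt{N(\mu-1)}$ in this regime and grows at most like $\sqrt\mu$ at large imbalance. The linear law of Ref. [6] can therefore hold only over a limited range.

Theorem 1 has a restricted scope. The required $N$ and $g_0$ are not explicit, and the theorem does not contradict the numerical results at $N=8$, $g=-5$. The excess occupation is small, and at leading order it does not depend on the sign of $g$. We identify the most occupied orbital, which is the diagnostic of Ref. [6], but claim neither macroscopic occupation nor a gap to the next eigenvalue. Whether the maximum of (5) lies exactly at $|Q|=a-b$, and whether the result persists at fixed $g$ as $N\to\infty$, remain open.
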